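\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{ex}[dfn]{Example}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}
\newcommand{\com}{\circ}
\newcommand{\ten}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\cu}{\epsilon}
\newcommand{\cm}{\Delta}
\newcommand{\Cc}{\mathcal{C}^{\infty}_{c}}
\newcommand{\EtGPD}{\mathsf{EtGPD}}
\newcommand{\PrHoALGD}{\mathsf{PrHoALGD}^{\infty}}
\newcommand{\UnBiALGD}{\mathsf{UnBiALGD}}

\title[Morita categories without grouplike hypotheses]
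{The Morita category of \'{e}tale Lie groupoids without grouplike hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The functor $\Cc$ is known to identify the Morita category of \'{e}tale Lie
groupoids with that of locally grouplike Hopf algebroids and locally
grouplike principal bimodules. We remove the grouplike hypotheses. We
classify all principal $\Cc(G)$-$\Cc(H)$-bimodules: each has a canonical
flat structure, and is locally induced from a Galois coalgebra of a finite
subgroup of an isotropy group of $H$. Over $\CC$, the Morita category of
\'{e}tale Lie groupoids is equivalent to the category of cocommutative,
locally free, unramified principal bialgebroids and all cocommutative
principal bimodules. Every principal bimodule with target $H$ comes from a
principal bundle if and only if no isotropy group of $H$ contains
$\ZZ/p\times\ZZ/p$ for a prime $p$ (over $\CC$), respectively $\ZZ/2$
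(over $\RR$).
\end{abstract}

\maketitle

\section{Introduction}

In noncommutative geometry, an orbifold or the leaf space of a foliation is
studied through the convolution algebra $\Cc(G)$ of an \'{e}tale Lie groupoid
$G$ which presents it \cite{Con,MoMr}. Maps between such spaces are
presented by principal bundles, the morphisms of the Morita category
$\EtGPD$. One would like to recognise both the spaces and the maps on the
algebraic side.

Mr\v{c}un showed that $\Cc(G)$ is a Hopf algebroid, and that a principal
$H$-bundle $P$ over $G$ gives a principal $\Cc(G)$-$\Cc(H)$-bimodule $\Cc(P)$
\cite{Mrc99,Mrc01,Mrc07}. This defines a functor from $\EtGPD$ to the Morita
category $\PrHoALGD$ of principal smooth Hopf algebroids. Kali\v{s}nik and
Mr\v{c}un \cite[Theorem 5.1]{KM08} proved that it is an equivalence onto the
subcategory of \emph{locally grouplike} objects and morphisms, those whose
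stalks are freely generated by (antipode-invariant, in the case of objects)
grouplike elements. The points of the groupoid or of the bundle, and local
sections through them, are thus provided by the hypothesis. Later work treats
Hopf algebroids with primitive elements \cite{KM13}, the reconstruction of
action Lie groupoids \cite{Kal}, and the functoriality of convolution for
general Lie groupoids \cite{AB}. To our knowledge, the remaining principal
bimodules between groupoid algebras have been described only for groups.
For finite groups this is Movshev's classification of twists \cite{Mov}; see
\cite{Dav,AEGN}, and \cite{GM} for arbitrary fields. De Commer
\cite[Section 7]{DC} obtained an analogue for the von Neumann algebras of
discrete groups.

In this paper we determine all principal $\Cc(G)$-$\Cc(H)$-bimodules, for
arbitrary \'{e}tale Lie groupoids $G$ and $H$, Hausdorff or not. No flatness,
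finiteness or cocommutativity is assumed. Near any point, such a bimodule is
induced from a simple Galois coalgebra of a finite subgroup of an isotropy
group of $H$, uniquely up to conjugation (Theorem \ref{normal}). Globally,
principal bimodules are equivalent to certain equivariant sheaves of
coalgebras over the base field (Theorem \ref{sheaves}). If $H$ is Hausdorff or
effective, these are flat bundles of simple coalgebras
(Proposition \ref{bundles}). We also recognise the algebras $\Cc(G)$ among
bialgebroids by local freeness and conditions on the fibres, without using an
antipode (Theorem \ref{objects}).

This yields an equivalence of Morita categories in which, over $\CC$, the
only condition on a principal bimodule is cocommutativity
(Theorem \ref{main}). It contains the theorem of \cite{KM08}. The statement
that \emph{every} principal bimodule comes from a principal bundle is false,
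and we find exactly the groupoids $H$ for which it holds
(Theorem \ref{full}). For effective groupoids, such as holonomy groupoids,
it does hold for every invertible bimodule (Theorem \ref{invertible}).
Groupoids which are not \'{e}tale are not considered here.

Several ideas are borrowed. Passing to the stabiliser of a simple subcoalgebra
is Movshev's method, and coseparability is used for twists in \cite{AEGN}. The
lifting of idempotents is due to Azumaya \cite{Azu}, and the rigidity of
separable algebras is classical. The moment map of a grouplike element is
taken from \cite{KM08}.

\section{Preliminaries}

Our conventions on groupoids and principal bundles are those of \cite{KM08}.
The base field $\FF$ is $\RR$ or $\CC$. Manifolds of objects are Hausdorff,
other manifolds need not be, and functions with compact support are understood
as in \cite{CM}. Throughout, $G$ and $H$ are \'{e}tale Lie groupoids over $M$
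and $N$, and $B=\Cc(H)$, $B_0=\Cc(N)$. The isotropy group of $H$ at $z$ is
$H_z$.

\subsection{Stalks and fibres}

Let $\cO_x$ be the local algebra of germs of smooth $\FF$-valued functions at
$x\in M$, with maximal ideal $\fm_x$. It is Henselian, since simple roots of
polynomials lift by the implicit function theorem. A locally unitary
$\Cc(M)$-module $X$ has \emph{stalks} $X_x=\cO_x\ten_{\Cc(M)}X$,
\emph{fibres} $X(x)=X_x/\fm_xX_x$ and restrictions $X|_W=\Cc(W)X$ to open
subsets. The germ of $m\in X$ at $x$ is written $m_x$. Stalks commute with
tensor products and detect equality and exactness, and an equality of germs at
$x$ persists near $x$ (see \cite[Section 2]{Mrc02}). Any non-zero homomorphism
of $\FF$-algebras $\Cc(N)\ra\CC$ is the evaluation at a point.

For $h\in H$, let $\sigma_h$ be the germ at $t(h)$ of the section of $t$
through $h$, and define the effect germ $\tau_h$ by $\tau_h^{-1}=s\com\sigma_h$.
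The groupoid is \emph{effective} if $\tau_h=\id$ only for units $h$. The stalk
$B_z$ of the left $B_0$-module $B$ is free with basis $t^{-1}(z)$. We write
$v_z=\sum_h v^h h$ for $v\in B$, and we have
\begin{equation}\label{commute}
hf=(f\com\tau_h^{-1})h\qquad (f\in B_0).
\end{equation}
An element of $B$ \emph{represents} $h$ if it is supported in a bisection and
equals $1$ near $h$.

\subsection{Principal bimodules}

A \emph{smooth bialgebroid} $(A,M)$ is an algebra with local identities in the
subalgebra $A_0=\Cc(M)$, together with a left $A_0$-coalgebra structure which
extends the trivial one on $A_0$ and satisfies the identities below for the
$A$-$A$-bimodule $A$. Let $(A',M')$ be another one. A \emph{principal}
$A$-$A'$-bimodule is a locally unitary bimodule $\cM$ with a left
$A_0$-coalgebra structure $\cm(m)=m_{(1)}\ten m_{(2)}$ such that
\begin{gather}
\cm(mf)=m_{(1)}f\ten m_{(2)}=m_{(1)}\ten m_{(2)}f,\label{central}\\
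\cm(am)=\cm(a)\cm(m),\qquad \cm(mb)=\cm(m)\cm(b),\notag\\
\cu(am)=\cu(a\cu(m)),\qquad \cu(mb)=\cu(m\cu(b))\notag
\end{gather}
for $a\in A$, $b\in A'$, $f\in A'_0$, such that $\cu$ is surjective, and such
that
\[
\can\colon\cM\ten_{A'_0}A'\ra\cM\ten_{A_0}\cM,\qquad
m\ten b\mapsto m_{(1)}\ten m_{(2)}b,
\]
is bijective. From (\ref{central}) we get
\begin{equation}\label{central2}
mf=m_{(1)}\cu(m_{(2)}f)=\cu(m_{(1)}f)m_{(2)}.
\end{equation}
Homomorphisms are bimodule maps which are also coalgebra maps. A bialgebroid
is principal if it is so as a bimodule over itself. The tensor product of
principal bimodules over a principal bialgebroid, with the factorwise
comultiplication and $\cu(m\ten n)=\cu(m\cu(n))$, is principal, and $\Cc$
preserves tensor products \cite[Section 2]{KM08}. A principal
$A$-$A'$-bimodule is in particular a principal $A_0$-$A'$-bimodule.

\subsection{Galois coalgebras of finite groups}

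Let $K$ be a finite group. A \emph{Galois $K$-coalgebra} is a non-zero
finite-dimensional $\FF$-coalgebra $D$ with a right action of $K$ by
automorphisms, such that $D\ten\FF[K]\ra D\ten D$,
$d\ten k\mapsto d_{(1)}\ten d_{(2)}k$, is bijective. Then $\dim D=|K|$ and the
action is faithful. The $K$-invariant elements $\beta$ of the algebra $D^*$
are scalars, because $1\ten\beta$ and $\beta\ten1$ have the same image under
the dual map. We call $D$ \emph{simple} if $D^*$ is a simple algebra.

Call a group \emph{$\RR$-rigid} if it has no element of order two, and
\emph{$\CC$-rigid} if it has no subgroup $\ZZ/p\times\ZZ/p$ with $p$ prime.
The following lemma is essentially well known.

\begin{lem}\label{groups}
A group is $\FF$-rigid if and only if none of its non-trivial finite subgroups
has a simple Galois coalgebra over $\FF$.
\end{lem}

\begin{proof}
Let $\ZZ/2$ act on the real algebra $\CC$ by conjugation, and
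$\ZZ/p\times\ZZ/p$ on $M_p(\CC)$ by conjugation with the clock and shift
matrices. In both cases the eigenspace of each character is spanned by one
invertible element, so the dual coalgebra is Galois, and it is simple.

Conversely, let $K$ be finite and $\FF$-rigid, with a simple Galois coalgebra
$D$. If $\FF=\RR$, then $|K|$ is odd, so $D^*=M_n(\RR)$ with $n$ odd, and its
automorphism group is $PGL_n(\RR)\cong SL_n(\RR)$. If $\FF=\CC$, then
$D^*=M_n(\CC)$. The Sylow subgroups of $K$ are then cyclic or generalised
quaternion, so $H^2(K,\CC^\times)=H^3(K,\ZZ)=0$ \cite[VI.9]{Bro}. In either
case the action comes from a linear representation on $\FF^n$. Its commutant
is $\FF$, so it is absolutely irreducible. As $n^2=|K|$, it is the only
irreducible representation, and $K$ is trivial.
\end{proof}

\section{The stalks of a principal bimodule}

In this section we fix $x\in M$ and write $\cO=\cO_x$, $\fm=\fm_x$. Reduction
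modulo $\fm$ is denoted by a bar.

\subsection{Coalgebras over the algebra of germs}

\begin{lem}\label{lift}
Let $C$ be an $\cO$-coalgebra which is projective as a module. Suppose that
$\bar C=\bigoplus_iD_i$ for simple subcoalgebras $D_i$. Then there is a unique
decomposition $C=\bigoplus_iC_i$ into subcoalgebras with $\bar C_i=D_i$, and
each $C_i$ is free of rank $\dim D_i$.
\end{lem}

\begin{proof}
Projective modules over a local ring are free \cite{Kap}; choose a basis
$(e_\alpha)$ of $C$. The algebra $C^*=\mathrm{Hom}_\cO(C,\cO)$ maps onto
$\bar C^*=\prod_iD_i^*$. It has two commuting actions on $C$, namely
$\lambda\rightharpoonup c=c_{(1)}\lambda(c_{(2)})$ and
$c\leftharpoonup\lambda=\lambda(c_{(1)})c_{(2)}$. If
$\cm(c)=\sum c_\alpha\ten e_\alpha$, then
$C^*\rightharpoonup c=\sum\cO c_\alpha$. Hence $C$ is the directed union of
its left $C^*$-submodules $V$ which are finitely generated over $\cO$.

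Let $\Lambda$ be the image of $C^*$ in $\mathrm{End}(V)$. The action of
$\lambda$ on $V$ depends only on its values on finitely many $e_\alpha$.
Therefore $\Lambda$ is a finitely generated $\cO$-module, and $\bar\Lambda$ is a
quotient of a finite subproduct of $\prod_iD_i^*$. Since $\cO$ is Henselian,
the image in $\bar\Lambda$ of the identity of $D_i^*$ lifts to an idempotent
$u_i\in\Lambda$ \cite{Azu}. The summands $u_i\Lambda(1-u_i)$ and
$(1-u_i)\Lambda u_i$ of $\Lambda$ vanish by Nakayama's lemma, so $u_i$ is
central. Central idempotents are determined by their reductions. Thus the
$u_i$ are orthogonal, almost all zero, have sum $1$, and are compatible with
inclusions $V\subset V'$.

We obtain projections $u_i$ of $C$ which lift the projections onto the $D_i$
and commute with $\rightharpoonup$. They also commute with $\leftharpoonup$,
because on any finite set they act as some $\lambda\rightharpoonup$ does. As $C$
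is free, this means $\cm u_i=(u_i\ten\id)\cm=(\id\ten u_i)\cm$. So $C_i=u_iC$ is
a subcoalgebra. It is projective, hence free of rank $\dim D_i$. For any other
such decomposition, with projections $u'_i$, the functional $\cu u_i'$ is a
central idempotent of $C^*$ which acts as $u'_i$ and lifts the identity of
$D_i^*$. Hence $u'_i=u_i$.
\end{proof}

A \emph{form} of an $\cO$-coalgebra $C$ is an $\FF$-subspace $L$ with
$\cO\ten_\FF L=C$, $\cm(L)\subset L\ten_\FF L$ and $\cu(L)\subset\FF$. Reduction
identifies $L$ with $\bar C$.

\begin{lem}\label{rigid}
Let a finite group $K$ act on an $\cO$-coalgebra $C$ which is free of finite
rank, so that $D=\bar C$ is a simple Galois $K$-coalgebra. Then $C$ has a
unique $K$-stable form.
\end{lem}

\begin{proof}
Represent $C^*$ by a smooth bundle of algebras with a $K$-action over a ball
centred at $x$. If the ball is small, the trace form of the regular
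representation is non-degenerate on it. The Casimir element $e'\ten e''$ of
this form (summation understood) is $K$-invariant and satisfies $e'e''=1$ and
$ae'\ten e''=e'\ten e''a$. Choose a $K$-invariant connection $\nabla$, and put
\[
\omega(a,b)=\nabla(ab)-(\nabla a)b-a\nabla b,\qquad T(a)=e'\omega(e'',a).
\]
The Hochschild cocycle identity for $\omega$ gives
$\omega(a,b)=aT(b)-T(ab)+T(a)b$. So $\nabla+T$ is an invariant connection for
which the product is parallel. Parallel transport along rays trivialises the
bundle of algebras equivariantly, and gives a $K$-stable form.

Two such forms differ by a germ of a smooth map from $(M,x)$ to the Lie group
of $K$-equivariant automorphisms of $D^*$, with value $\id$ at $x$. This group
is discrete. Indeed, an equivariant derivation of $D^*$ is inner, and by
averaging it is given by an invariant element, that is, by a scalar. Hence the
two forms coincide.
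\end{proof}

\subsection{Decomposition of the stalk}

Let $\cM$ be a principal $\Cc(M)$-$B$-bimodule and put $C=\cM_x$. This is an
$\cO$-coalgebra and a right $B$-module, and
$\can\colon C\ten_{B_0}B\ra C\ten_\cO C$ is bijective. For $z\in N$, let $C^z$
consist of those $c\in C$ with $cf=0$ for all $f\in B_0$ which vanish near $z$.
The action of $B_0$ on $C^z$ factors through $\cO_z$.

\begin{lem}\label{support}
The coalgebra $C$ is the direct sum of its subcoalgebras $C^z$, $z\in N$.
\end{lem}

\begin{proof}
Choose $m\in C$ with $\cu(m)=1$. The functional $f\mapsto\cu(mf)(x)$ on $B_0$
is non-zero. By a partition of unity argument, there is $z\in N$ such that every
neighbourhood of $z$ supports some $f$ for which $\cu(mf)$ is invertible in
$\cO$.

Let $c\in C$ and write $m\ten c=\can(\sum_{i=1}^nc_i\ten b_i)$, with each $b_i$
supported in a bisection. The set
$S=s\big(t^{-1}(z)\cap\bigcup_i\supp(b_i)\big)$ is finite. Suppose that
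$f'\in B_0$ vanishes near $S$. Then the compact sets $t(\supp(b_if'))$ do not
contain $z$. We can therefore choose $f$ with $\cu(mf)$ invertible and
$fb_if'=0$ for all $i$. By (\ref{central}),
\[
mf\ten cf'=\can\Big(\sum_ic_i\ten fb_if'\Big)=0,
\]
and applying $\cu\ten\id$ we get $cf'=0$.

It follows that $c=\sum_{w\in S}cf_w$ and $cf_w\in C^w$, for functions $f_w$
with disjoint supports which equal $1$ near $w$. The same cut-off functions
show that the sum of the $C^z$ is direct. On any finite set, the projection
onto $C^z$ is given by an element of $B_0$, so $C^z$ is a subcoalgebra by
(\ref{central}).
\end{proof}

For $h\in H$ and $c\in C^{t(h)}$, put $ch=cb$ for any $b$ representing $h$.
This does not depend on $b$, and defines a right action of the discrete
groupoid $H$ by isomorphisms of coalgebras $C^{t(h)}\ra C^{s(h)}$. Since
$C^z\ten_{B_0}B=C^z\ten_{\cO_z}B_z$, the map $\can$ restricts to bijections
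\begin{equation}\label{can}
\bigoplus_{h\in t^{-1}(z)}C^z\ra C^z\ten_\cO C,\qquad
(c,h)\mapsto c_{(1)}\ten c_{(2)}h .
\end{equation}

\begin{lem}\label{proj}
The module $C$ is projective and the coalgebra $\bar C$ is a direct sum of
simple subcoalgebras. Any homomorphism of principal $\Cc(M)$-$B$-bimodules is
an isomorphism.
\end{lem}

\begin{proof}
Let $\kappa_h\colon C^z\ten C\ra C^z$ be the components of the inverse of
(\ref{can}), and put $\delta_h=\cu\kappa_h$. We have
\[
(\cm\ten\id)\can(c,h)=c_{(1)}\ten\can(c_{(2)},h),\qquad
(\id\ten\cm)\can(c,h)=\can(c_{(1)},h)\ten c_{(2)}h .
\]
So all the $\kappa_h$ are left colinear, and $\kappa_{1_z}$ is also right
colinear. In particular $\kappa_h(c\ten d)=c_{(1)}\delta_h(c_{(2)}\ten d)$.
Applying $\cu\ten\id$ to $c\ten d=\sum_h\can(\kappa_h(c\ten d),h)$, we obtain
\begin{equation}\label{dual}
\cu(c)\,d=\sum_h\delta_h(c_{(2)}\ten d)\,c_{(1)}h\qquad(c\in C^z,\ d\in C).
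\end{equation}
As $\cO$ is local, some $C^z$ contains an element $m$ with $\cu(m)=1$. For
$c=m$, formula (\ref{dual}) is a dual basis formula, so $C$ is projective.

For any $z$, the form $\delta=\delta_{1_z}$ on $C^z$ satisfies $\delta\cm=\cu$
and $c_{(1)}\delta(c_{(2)}\ten d)=\delta(c\ten d_{(1)})d_{(2)}$. If $V$ is a right
$\bar C^z$-comodule, then $v\ten c\mapsto v_{(0)}\bar\delta(v_{(1)}\ten c)$ is a
colinear retraction of the coaction $V\ra V\ten\bar C^z$. Thus every comodule is
injective, and $\bar C^z$ is a direct sum of simple subcoalgebras.

Finally, let $\theta\colon C\ra C'$ be the stalk of a homomorphism. It
intertwines the maps (\ref{can}), so $\delta'_h(\theta\ten\theta)=\delta_h$.
By (\ref{dual}) for $m$ and for $\theta(m)$, the map
$d'\mapsto\sum_h\delta'_h(\theta(m_{(2)})\ten d')\,m_{(1)}h$ is inverse to
$\theta$.
\end{proof}

Apply Lemma \ref{lift} to each $C^z$. We get a canonical decomposition
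\[
C=\bigoplus_{p\in P_x}C_p,
\]
indexed by the set $P_x$ of simple subcoalgebras of $\cM(x)$. Each
\emph{component} $C_p$ is free of finite rank and lies in one summand $C^{z(p)}$.
By uniqueness, $H$ acts on $P_x$ so that $C_ph=C_{ph}$ if $t(h)=z(p)$.

\begin{prop}\label{stalk}
The action of $H$ on $P_x$ is transitive, the stabiliser $K_p$ of $p$ is
finite, and $\bar C_p$ is a simple Galois $K_p$-coalgebra. There is a unique
form $L_x$ of $\cM_x$ such that $(L_x\cap C_p)h\subset L_x$ for all $p$ and all
$h\in t^{-1}(z(p))$.
\end{prop}

\begin{proof}
For $p,q\in P_x$, the map (\ref{can}) restricts to a bijection
$\bigoplus_{h:\,ph=q}C_p\ra C_p\ten C_q$. The target is free of finite non-zero
rank, and this gives the first sentence. By the uniqueness in
Lemma \ref{lift}, any form of $C$ is a direct sum of forms of the $C_p$. For
the stability condition, the form of $C_p$ must be the unique $K_p$-stable one
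of Lemma \ref{rigid}. Conversely, by their uniqueness these forms are permuted
by $H$.
\end{proof}

We call $L_x$ the \emph{canonical form}, and put $D_p=L_x\cap C_p$. The number
$|K_p|=\dim D_p$ does not depend on $p\in P_x$. We call it the \emph{degree} of
$\cM$ at $x$.

\section{The Galois sheaf associated to a principal bimodule}

\subsection{The local normal form}

\begin{dfn}\rm
A \emph{Galois datum} at $x\in M$ is a triple $(\psi,K,D)$. Here $\psi$ is a
germ at $x$ of a smooth map to $N$, $K$ is a finite subgroup of $H_{\psi(x)}$
with $\tau_k\com\psi=\psi$ for all $k\in K$, and $D$ is a simple Galois
$K$-coalgebra. Its \emph{conjugates} are the triples
$(\tau_h^{-1}\com\psi,h^{-1}Kh,D')$, where $t(h)=\psi(x)$ and $D'$ is
isomorphic to $D$ compatibly with $K\cong h^{-1}Kh$.
\end{dfn}

Represent $\psi$ by $\phi\colon W\ra N$, and put
$\rho(y,k)=\sigma_k(\phi(y))$. Two lifts of $\phi$ along $t$ which agree at $x$
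agree near $x$. So, for small $W$, the map $\rho$ is a homomorphism from the
trivial bundle of groups $W\times K$ to $H$. It makes
$Q=W\times_N^{\phi,t}H$ a principal $H$-bundle over $W\times K$. Define
\[
\cM_W(\psi,K,D)=(\Cc(W)\ten D)\ten_{\Cc(W\times K)}\Cc(Q)
=D\ten_{\FF[K]}\Cc(Q).
\]
As a tensor product of principal bimodules, this is a principal
$\Cc(W)$-$B$-bimodule. Its stalk at $y$ is the tensor product of $\cO_y$ with
\begin{equation}\label{model}
D\ten_{\FF[K]}\FF[t^{-1}(\phi(y))],
\end{equation}
where $K$ acts on $t^{-1}(\phi(y))$ through $\rho(y,\cdot)$. The form
(\ref{model}) is stable under $H$, so it is the canonical one.

\begin{theo}\label{normal}
Let $\cM$ be a principal $\Cc(M)$-$B$-bimodule and $x\in M$. There are a Galois
datum $(\psi,K,D)$ at $x$ and an open neighbourhood $W$ of $x$ with
$\cM|_W\cong\cM_W(\psi,K,D)$. This gives a bijection between the isomorphism
classes of germs at $x$ of principal bimodules and the conjugacy classes of
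Galois data at $x$.
\end{theo}

\begin{proof}
Choose $p\in P_x$, and put $z=z(p)$, $K=K_p$, $D=D_p$. Choose a linear map
$j\colon D\ra\cM$ with $j(d)_x=d$, and elements $b_k$ representing the $k\in K$.
The identities
\begin{equation}\label{frame}
\cm j(d)=j(d_{(1)})\ten j(d_{(2)}),\qquad \cu j(d)=\cu(d),\qquad j(d)b_k=j(dk)
\end{equation}
hold at $x$. Since $D$ is finite-dimensional, they hold on a neighbourhood $W$
of $x$.

(i) For $f\in B_0$, define a smooth map $\lambda_f\colon W\ra D^*$ by
$\lambda_f(d)=\cu(j(d)f)$. By (\ref{central2}), on $W$ we have
\begin{equation}\label{lambda}
j(d)f=j(d_{(1)})\lambda_f(d_{(2)})=\lambda_f(d_{(1)})j(d_{(2)}).
\end{equation}
Hence $f\mapsto\lambda_f$ is multiplicative. Moreover, the germ of $\lambda_f$
at $x$ is central, because $\cO_x\ten D=C_p$. We need a neighbourhood which
works for all $f$ at once.

Choose a coordinate ball $U$ around $z$, real functions
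$\xi_1,\ldots,\xi_n\in B_0$ which restrict to coordinates on $U$, and
$\chi\in\Cc(U)$ equal to $1$ near $z$. Shrink $W$ so that $\lambda_\chi=1$ and
all the $\lambda_{\xi_i}$ are central on $W$. Fix $y\in W$. The elements
$\lambda_f(y)$ form a commutative unital subalgebra of $D^*$. A maximal ideal of
this subalgebra determines the evaluation at a point $w\in N$, and $w\in U$
because $\chi(w)=1$. The element $\lambda_{\xi_i}(y)-\xi_i(w)$ lies in this ideal,
so it is not invertible. It also lies in the centre of $D^*$, which is a field,
so it is zero. By Hadamard's lemma, for any $f\in B_0$ we can write
\[
\chi\,(f-f(w))=\sum_i(\xi_i-\xi_i(w))f_i,\qquad f_i\in\Cc(U).
\]
Hence $\lambda_f(y)=f(w)$. Putting $\phi(y)=w$, we have $\lambda_f=f\com\phi$
for all $f$. In particular $\phi\colon W\ra U$ is smooth and $\phi(x)=z$, and
(\ref{lambda}) becomes
\begin{equation}\label{moment}
j(d)_yf=(f\com\phi)_y\,j(d)_y\qquad(y\in W,\ f\in B_0).
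\end{equation}

(ii) Let $\psi_p$ be the germ of $\phi$ at $x$. It is determined by the property
that $cf=(f\com\psi_p)c$ for $c\in C_p$. By (\ref{commute}) we have
$\psi_{ph}=\tau_h^{-1}\com\psi_p$. So $(\psi_p,K,D)$ is a Galois datum. Shrink
$W$ so that $\rho$ is a homomorphism and $b_k$ represents $\rho(y,k)$ for all
$y\in W$.

(iii) Comparing stalks, we see that $\Cc(Q)=\Cc(W)\ten_{B_0}B$, where $B_0$ acts
on $\Cc(W)$ through $\phi$. By (\ref{moment}), the formula
$d\ten a\ten v\mapsto a\,j(d)\,v$ defines a bimodule map
$D\ten\Cc(Q)\ra\cM|_W$. On the stalk at $y$ it maps $d\ten h$ to $j(d)_yh$. By
(\ref{frame}), it descends to a homomorphism of principal bimodules
$\cM_W(\psi_p,K,D)\ra\cM|_W$. This is an isomorphism by Lemma \ref{proj}.

(iv) As $p$ runs through $P_x$, the data $(\psi_p,K_p,D_p)$ run through one
conjugacy class, up to isomorphism, by Proposition \ref{stalk}. This class is an
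invariant of the germ of $\cM$, and it determines the germ by (iii). Every
class occurs, since $(\psi,K,D)$ is the datum of the component
$\cO_x\ten D\ten1_{\psi(x)}$ of $\cM_W(\psi,K,D)_x$.
\end{proof}

The isomorphism in (iii) preserves canonical forms. By (\ref{model}), this
gives
\begin{equation}\label{flat}
j(d)_y\in L_y\qquad\text{for all }d\in D,\ y\in W.
\end{equation}

\subsection{Galois sheaves}

Let $J\ra M$ be the sheaf of germs of smooth maps from $M$ to $N$. The
groupoids $G$ and $H$ act on its total space by $g\psi=\psi\com\tau_g^{-1}$ and
$\psi h=\tau_h^{-1}\com\psi$.

\begin{dfn}\rm
A \emph{Galois sheaf} from $G$ to $H$ is a sheaf $\cL$ of $\FF$-coalgebras on
$J$, with commuting continuous actions of $G$ and $H$ by isomorphisms of
stalks which cover the actions on $J$, with the following property. For every
$x\in M$, the coalgebra $L_x=\bigoplus_{\psi\in J_x}\cL_\psi$ is non-zero, and the
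map
\begin{equation}\label{galois}
\bigoplus_{\psi\in J_x}\ \bigoplus_{h\in t^{-1}(\psi(x))}\cL_\psi\ra L_x\ten L_x,
\qquad(\ell,h)\mapsto\ell_{(1)}\ten\ell_{(2)}h,
\end{equation}
is bijective. Morphisms are equivariant maps of sheaves of coalgebras.
\end{dfn}

Let $\cL$ be a Galois sheaf. Take a smooth map $\phi\colon W\ra N$ on an open
subset of $M$, a section $\ell$ of $\cL$ over the set of germs $\phi_y$, and
$a\in\Cc(W)$. These give an element $(a_y\ten\ell(\phi_y))_y$ of
$\prod_y\cO_y\ten L_y$, extended by zero. Let $\Cc(\cL)$ be the span of these
elements. Linear relations in the stalks of $\cL$ persist nearby, so the stalk of
$\Cc(\cL)$ at $x$ is $\cO_x\ten L_x$. By partitions of unity, the coalgebra
structures of the stalks make $\Cc(\cL)$ a $\Cc(M)$-coalgebra. For
$\ell\in\cL_\psi$, $v\in B$, $u\in\Cc(G)$ and $m\in\Cc(\cL)$, put
\begin{equation}\label{actions}
(a\ten\ell)v=\sum_ha\,(v^h\com\psi)\ten\ell h,\qquad
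(um)_y=\sum_{g\in t^{-1}(y)}u^g\;g\,m_{s(g)},
\end{equation}
where $g(a\ten\ell)=(a\com\tau_g^{-1})\ten g\ell$. Functions supported in
bisections map the spanning elements to spanning elements, so $\Cc(\cL)$ is a
locally unitary bimodule. Since arrows act by coalgebra isomorphisms, the
identities for a principal bimodule hold on stalks. The counit is surjective
because $L_x\neq0$, and the stalk of $\can$ is the tensor product of $\cO_x$ with
(\ref{galois}). Thus $\Cc(\cL)$ is principal, and $L_x$ is the canonical form
of its stalk.

\begin{theo}\label{sheaves}
For any \'{e}tale Lie groupoids $G$ and $H$, the functor $\cL\mapsto\Cc(\cL)$ is an
equivalence from the category of Galois sheaves from $G$ to $H$ to the category
of all principal $\Cc(G)$-$\Cc(H)$-bimodules and their homomorphisms.
\end{theo}

\begin{proof}
Let $\cM$ be a principal bimodule. For $\psi\in J_x$ put
\[
\cL_\psi=\bigoplus_{p:\,\psi_p=\psi}D_p
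=\{\ell\in L_x\mid \ell f=(f\com\psi)\ell\text{ for all }f\in B_0\}.
\]
If $m\in\cM$ and $m_x\in\cL_{\phi_x}$, then $m_y\in\cL_{\phi_y}$ for all $y$
near $x$, by (\ref{moment}) and (\ref{flat}). Declare these local sections
$\phi_y\mapsto m_y$ to be continuous. Identities between germs persist nearby,
so this makes $\cL$ a sheaf of coalgebras on $J$.

The groupoid $H$ acts on $\cL$ by Proposition \ref{stalk}. If $u$ represents an
arrow $g\in G$ from $x$ to $y$, then $m_x\mapsto(um)_y$ is an isomorphism of
coalgebras $\cM_x\ra\cM_y$ which is semilinear over $\tau_g$ and $B$-linear. By
uniqueness it maps $L_x$ onto $L_y$, and it maps $\cL_\psi$ onto $\cL_{g\psi}$.
This defines the action of $G$. The two actions commute. They are continuous,
because on local sections they are given by $m\mapsto um$ and $m\mapsto mb$.
The map (\ref{galois}) becomes the direct sum of the maps (\ref{can}) after
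tensoring with $\cO_x$, so it is bijective. Thus $\cL$ is a Galois sheaf.

Sending $(a_y\ten m_y)_y$ to $am$ defines a map $\Cc(\cL)\ra\cM$, whose stalks are
the isomorphisms $\cO_x\ten L_x\ra\cM_x$. It respects the coalgebra structures,
and also the actions, since these are given by (\ref{actions}) on both sides.
So the functor is essentially surjective.

Applied to a bimodule $\Cc(\cL')$, this construction returns $\cL'$. A homomorphism
$\theta$ of principal bimodules is an isomorphism by Lemma \ref{proj}. It
therefore preserves the canonical forms, their summands $\cL_\psi$, the local
sections and the actions. So it restricts to a morphism of Galois sheaves, which
induces $\theta$ and is the only one to do so.
\end{proof}

\subsection{Galois bundles}

A \emph{Galois bundle} from $G$ to $H$ is a pair $(P,E)$ of the following kind.
The manifold $P$ has commuting actions of $G$ along a surjective local
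diffeomorphism $\pi\colon P\ra M$ and of $H$ along a map $\phi\colon P\ra N$, each
preserving the other map. The action of $H$ is transitive on the fibres of
$\pi$, with finite stabilisers $K_p$. Finally, $E$ is an equivariant locally
constant sheaf of coalgebras on $P$, and each $E_p$ is a simple Galois
$K_p$-coalgebra.

Let $\psi_p$ be the germ of $\phi\com\pi^{-1}$ determined by $p$. Then
$\cL_\psi=\bigoplus_{\psi_p=\psi}E_p$ defines a Galois sheaf, and $\Cc(\cL)$ is the
module $\Cc(P,E)$ of compactly supported sections of the flat bundle $E$. If all
the $K_p$ are trivial, then $P$ is a principal $H$-bundle over $G$, $E=\FF$ and
$\Cc(P,E)=\Cc(P)$.

\begin{prop}\label{bundles}
The functor $(P,E)\mapsto\Cc(P,E)$ is an equivalence from the category of Galois
bundles and their isomorphisms to the category of principal
$\Cc(G)$-$\Cc(H)$-bimodules of locally constant degree. If $H$ is Hausdorff or
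effective, then every principal $\Cc(G)$-$\Cc(H)$-bimodule has locally constant
degree.
\end{prop}

\begin{proof}
The degree of $\Cc(P,E)$ at $\pi(p)$ is $\dim E_p$, which is locally constant.
Conversely, consider the normal form of a bimodule $\cM$ at $p\in P_x$. Let $K'$
be the kernel of $\rho(y,\cdot)$. The coalgebra (\ref{model}) is a direct sum of
copies of $D\ten_{\FF[K']}\FF$. Since $K$ acts faithfully on $D$, the degree at
$y$ equals $|K|$ if $K'$ is trivial, and is smaller otherwise.

Suppose that the degree is locally constant. Then, for $y$ near $x$, the map
$d\mapsto j(d)_y$ identifies $D$ with a simple subcoalgebra of $L_y$. This gives
a local section of $P=\coprod_yP_y$ through $p$, and a trivialisation of the
family $E=(D_q)_{q\in P}$ over it. If $j$ and $j'$ give the same point over $y$,
then $j(d)_y=j'(\theta d)_y$ for an isomorphism of coalgebras $\theta$, and this
persists near $y$. So $P\ra M$ is a local diffeomorphism and $E$ is locally
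constant. The map $q\mapsto z(q)$ is smooth by (\ref{moment}). The actions are
smooth, being given locally by $j\mapsto uj$ and $j\mapsto jb$. By
Proposition \ref{stalk}, $(P,E)$ is a Galois bundle. Its Galois sheaf is that of
$\cM$. The two constructions are mutually inverse, since $P$ is the sheaf of simple
subcoalgebras of the $L_x$. Now apply Theorem \ref{sheaves}.

For the last statement it suffices to show that an arrow $k$ of finite order in
the closure of the set of units is a unit, for then $K'$ is trivial for $y$ near
$x$. If $H$ is Hausdorff, the set of units is closed. In general, $\tau_k$ is the
identity on open sets accumulating at $t(k)$, so its derivative at $t(k)$ is the
identity. In a chart, the average $F$ of the powers of $\tau_k$ is then invertible
and satisfies $F\com\tau_k=F$. So $\tau_k=\id$, and $k$ is a unit if $H$ is
effective.
\end{proof}

\begin{ex}\rm
In general, Galois sheaves cannot be replaced by Galois bundles. Let $K$ be a
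non-trivial group with a simple Galois coalgebra $D$. Let $H$ be the
non-Hausdorff quotient of the bundle of groups $\RR\times K$ in which the fibres
over $y>0$ are collapsed. The bimodule $\cM_\RR(\id,K,D)$ has degree $|K|$ for
$y\leq0$ and degree $1$ for $y>0$.
\end{ex}

\section{Unramified bialgebroids}

Let $(A,M)$ be a smooth bialgebroid. As in \cite{KM13}, it is \emph{locally free}
if every stalk $A_x$ is a free $\cO_x$-module. Each fibre $A(x)$ is an
$\FF$-coalgebra with a distinguished grouplike element $1_x$, the class of any
function equal to $1$ at $x$. Recall that a coalgebra is \emph{pointed} if its
simple subcoalgebras are one-dimensional. Over $\CC$, every cocommutative
coalgebra is pointed.

\begin{dfn}\rm
A smooth bialgebroid $(A,M)$ is \emph{unramified} if, for every $x\in M$, the only
$u\in A(x)$ with $\cm(u)=u\ten1_x+1_x\ten u$ is $u=0$.
\end{dfn}

\begin{theo}\label{objects}
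A principal smooth bialgebroid $(A,M)$ is isomorphic to $\Cc(G)$, for an \'{e}tale
Lie groupoid $G$ over $M$, if and only if it is locally free and unramified, and
its fibres are cocommutative and pointed.
\end{theo}

\begin{proof}
The conditions are necessary, since the stalks and the fibres of $\Cc(G)$ have
bases of grouplike elements. Assume that they hold.

(i) Let $g\in A(x)$ be grouplike. By (\ref{central2}), there is a point $z$ with
$gf=f(z)g$ for all $f\in A_0$. The line $\FF g$ is the kernel of the map
$c\mapsto\cm(c)-g\ten c$ from $A(x)$ to $A(x)\ten A(x)$, which is right
$A_0$-linear for the action on the second factor. As $A$ is locally free, it is
flat over $A_0$. So $\FF g\ten_{A_0}A\cong A(z)$ is the subspace of
$A(x)\ten_{A_0}A$ on which the left coaction of $A(x)$ is given by $g$. The
corresponding subspace of $A(x)\ten A(x)$ is $g\ten A(x)$, and $\can$ is a left
colinear bijection between these two comodules. Hence $a\mapsto ga$ is an
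isomorphism of coalgebras $A(z)\ra A(x)$, and it maps $1_z$ to $g$.

Consequently $\cm(u)=u\ten g+g\ten u$ implies $u=0$, for every grouplike $g$. A
pointed cocommutative coalgebra is a direct sum of irreducible ones, and a
pointed irreducible coalgebra without non-zero primitive elements is
one-dimensional \cite[Chapters VIII--X]{Swe}. So $A(x)$ has a basis of grouplike
elements. By Lemma \ref{lift}, $A_x$ is a direct sum of free subcoalgebras of rank
one. Each of them is generated by its unique element of counit $1$, which is
grouplike. As $\cO_x$ is local, $A_x$ has no other grouplike elements.

(ii) Let $t\colon G\ra M$ be the sheaf whose stalk at $x$ is the set of grouplike
elements of $A_x$. Since they freely generate the stalks, the natural map
$\Cc(G)\ra A$ is an isomorphism of coalgebras \cite[Theorem 2.5]{Mrc02}. By
\cite[Section 3.2]{KM08}, which uses no antipode, there is a smooth map
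$s\colon G\ra M$ with $gf=(f\com s_g)g$ for $f\in A_0$. Here $s_g$ is the germ of
$s\com t^{-1}$ determined by $g$. In particular, $ga$ depends only on the germ of
$a\in A$ at $s(g)$. This defines $gh\in A_{t(g)}$ whenever $t(h)=s(g)$, and
\begin{equation}\label{product}
ga=\sum_h(a^h\com s_g)\,gh\qquad\text{if}\quad a_{s(g)}=\sum_ha^hh .
\end{equation}
The bialgebroid identities show that $gh$ is grouplike, and (\ref{product}) gives
$s_{gh}=s_h\com s_g$. The product is associative, with units given by the germs
of the function $1$. It is smooth, because it maps the local sections of $t$
defined by $a,b\in A$ to the one defined by $ab$.

(iii) The module $A_x\ten_{A_0}A$ is free on the composable pairs $g\ten h$ with
$t(g)=x$, and $\can(g\ten h)=g\ten gh$. So
\[
G\times_M^{s,t}G\ra G\times_M^{t,t}G,\qquad(g,h)\mapsto(g,gh),
\]
is bijective. It is a diffeomorphism, as the first projection is a local
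diffeomorphism on both sides. Thus every arrow has a right inverse which depends
smoothly on it. It follows that $G$ is a groupoid with smooth inversion. Then $s$,
the composite of the inversion and $t$, is a local diffeomorphism, and $G$ is an
\'{e}tale Lie groupoid. Formula (\ref{product}) also describes the convolution
product, so $\Cc(G)\ra A$ is an isomorphism of bialgebroids.
\end{proof}

\begin{ex}\rm
None of the four conditions can be omitted. Over a point, the polynomial Hopf
algebra $\FF[u]$ violates only the condition of being unramified, Sweedler's
four-dimensional Hopf algebra only cocommutativity, and the real Hopf algebra of
functions on $\ZZ/3$ only pointedness. Let $g$ generate $\ZZ/2$, and let
$I\subset\Cc(\RR)$ be the ideal of functions vanishing at $0$. All the fibres of
$(\Cc(\RR)\ten\FF[\ZZ/2])/I(g-1)$ are group algebras, but its stalk at $0$ is not
free.
\end{ex}

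\section{Equivalence of the Morita categories}

Let the objects of $\UnBiALGD$ be the cocommutative, locally free, unramified
principal smooth bialgebroids. Let its morphisms be the isomorphism classes of all
cocommutative principal bimodules, composed by the tensor product. If $\FF=\RR$, we
require in addition that the fibres of objects and morphisms be pointed; for
$\FF=\CC$ this is automatic. Our main result is the following.

\begin{theo}\label{main}
$\UnBiALGD$ is a category, and $\Cc\colon\EtGPD\ra\UnBiALGD$ is an equivalence.
\end{theo}

We first isolate the part which concerns the morphisms.

\begin{lem}\label{degreeone}
For a principal $\Cc(G)$-$\Cc(H)$-bimodule $\cM$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\cM\cong\Cc(P)$ for a principal $H$-bundle $P$ over $G$;
\item[(ii)] $\cM$ is cocommutative and its fibres are pointed;
\item[(iii)] every fibre of $\cM$ contains a grouplike element;
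\item[(iv)] $\cM$ has degree $1$ everywhere.
\end{enumerate}
Moreover, every homomorphism $\Cc(P)\ra\Cc(P')$ is induced by a unique isomorphism
of principal bundles.
\end{lem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) because the fibres are non-zero.
All the simple subcoalgebras of $\cM(x)$ have the same dimension, so (iii) implies
(iv). That (iv) implies (i), as well as the last statement, is the case of degree
$1$ in Proposition \ref{bundles}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{objects}, the objects of $\UnBiALGD$ are, up to an isomorphism of
bialgebroids, exactly the $\Cc(G)$. By Lemma \ref{degreeone}, the morphisms from
$\Cc(G)$ to $\Cc(H)$ are exactly the classes of the $\Cc(P)$, and $\Cc(P)$ determines
$P$ up to an isomorphism. Since $\Cc$ preserves tensor products and identities,
$\UnBiALGD$ is a category and $\Cc$ is an equivalence.
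\end{proof}

The antipode does not enter the definition of the morphisms, so the same holds
for the Hopf algebroids in $\UnBiALGD$. We now drop the last condition on the
bimodules.

\begin{theo}\label{full}
For an \'{e}tale Lie groupoid $H$, the map
\[
\Cc\colon\EtGPD(G,H)\ra\PrHoALGD(\Cc(G),\Cc(H))
\]
is bijective for every \'{e}tale Lie groupoid $G$ if and only if all the isotropy
groups of $H$ are $\FF$-rigid. In particular, $\Cc$ is fully faithful into
$\PrHoALGD$ on the groupoids with torsion-free isotropy groups.
\end{theo}

\begin{proof}
The map is injective by Lemma \ref{degreeone}. If the isotropy groups are
$\FF$-rigid, then all the groups $K_p$ are trivial by Proposition \ref{stalk} and
Lemma \ref{groups}. So every principal bimodule has degree $1$, and the map is
surjective. Otherwise, some $H_z$ has a non-trivial finite subgroup $K$ with a
simple Galois coalgebra $D$. Let $G$ be a point and let $\psi$ map it to $z$. The
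bimodule of the Galois datum $(\psi,K,D)$ has degree $|K|>1$, so it is not in the
image.
\end{proof}

For isomorphisms, only the ineffective isotropy matters.

\begin{theo}\label{invertible}
Suppose that the group $\{k\in H_z\mid\tau_k=\id\}$ is $\FF$-rigid for every
$z\in N$, for example that $H$ is effective. Then, for any \'{e}tale Lie groupoid
$G$, every isomorphism between $\Cc(G)$ and $\Cc(H)$ in $\PrHoALGD$ is induced by a
Morita equivalence between $G$ and $H$.
\end{theo}

\begin{proof}
Put $A=\Cc(G)$. Let $\cM$ be a principal $A$-$B$-bimodule with inverse $\cN$. Let
$p$ be a component of $\cM$ at $x$, and $q$ a component of $\cN$ at $z=\psi_p(x)$.
Choose elements $m$ and $n$ of counit $1$ in these components. The element
$e=m\ten n$ of $(\cM\ten_B\cN)_x\cong A_x$ is well defined, has counit $1$, and
satisfies
\[
ef=(f\com\psi_q\com\psi_p)\,e\qquad(f\in\Cc(M)).
\]
The coefficient of some $g\in t^{-1}(x)$ in $e$ is invertible, so (\ref{commute})
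gives $\psi_q\com\psi_p=\tau_g^{-1}$. Symmetrically, for any component $q$ of $\cN$
at any point $z$, and any component $p'$ of $\cM$ at $x'=\psi_q(z)$, we have
\begin{equation}\label{inverse}
\psi_{p'}\com\psi_q=\tau_h^{-1}\qquad\text{for some }h\in t^{-1}(z).
\end{equation}
Hence $\psi_q$ and $\psi_p$ are germs of diffeomorphisms. From
$\tau_k\com\psi_p=\psi_p$ we now get $\tau_k=\id$ for all $k\in K_p$. By
Lemma \ref{groups} the group $K_p$ is trivial, so $\cM$ has degree $1$.

Let $z\in N$ be arbitrary, take $p'$ and $h$ as in (\ref{inverse}), and put
$z'=\psi_{p'}(x')=s(h)$. Acting on the grouplike element $p'$ identifies $B(z')$
with $\cM(x')$, as coalgebras and as right $B$-modules. Thus
\[
\cN(z')\cong\cM(x')\ten_B\cN\cong A(x')
\]
as coalgebras, and $\cN$ has degree $1$ at $z'$. The arrow $h$ identifies $\cN(z')$
with $\cN(z)$, so $\cN$ has degree $1$ everywhere. By Lemma \ref{degreeone}, $\cM$
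and $\cN$ come from principal bundles, and these are mutually inverse in $\EtGPD$.
\end{proof}

Some hypothesis on $H$ is needed in Theorem \ref{invertible}. Etingof and Gelaki
\cite{EG} constructed non-isomorphic finite groups $\Gamma$ and $\Gamma'$ such that
$\CC[\Gamma']$ is isomorphic to the twist of $\CC[\Gamma]$ with comultiplication
$F\cm(\cdot)F^{-1}$. The algebra $\CC[\Gamma]$ with the comultiplication $F\cm(\cdot)$
is then an invertible principal $\CC[\Gamma']$-$\CC[\Gamma]$-bimodule, although
$\Gamma$ and $\Gamma'$ are not Morita equivalent.

\begin{thebibliography}{99}

\bibitem{AEGN} E. Aljadeff, P. Etingof, S. Gelaki, D. Nikshych,
On twisting of finite-dimensional Hopf algebras. J. Algebra 256 (2002), 484--501.

\bibitem{AB} D. Aretz, C. Blohmann,
Functoriality of bornological groupoid convolution. arXiv:2508.11005.

\bibitem{Azu} G. Azumaya,
On maximally central algebras. Nagoya Math. J. 2 (1951), 119--150.

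\bibitem{Bro} K. S. Brown, Cohomology of Groups. Springer, 1982.

\bibitem{Con} A. Connes, Noncommutative Geometry. Academic Press, 1994.

\bibitem{CM} M. Crainic, I. Moerdijk,
A homology theory for \'{e}tale groupoids. J. Reine Angew. Math. 521 (2000), 25--46.

\bibitem{Dav} A. Davydov,
Galois algebras and monoidal functors between categories of representations of
finite groups. J. Algebra 244 (2001), 273--301.

\bibitem{DC} K. De Commer,
On projective representations for compact quantum groups. arXiv:1006.2278.

\bibitem{EG} P. Etingof, S. Gelaki,
Isocategorical groups. Internat. Math. Res. Notices (2001), no. 2, 61--76.

\bibitem{GM} C. Galindo, M. Medina,
On the classification of Galois objects for finite groups. arXiv:1006.3872.

\bibitem{Kal} J. Kali\v{s}nik,
Locally convex bialgebroid of an action Lie groupoid. arXiv:2303.11386.

\bibitem{KM08} J. Kali\v{s}nik, J. Mr\v{c}un,
Equivalence between the Morita categories of \'{e}tale Lie groupoids and of locally
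grouplike Hopf algebroids. arXiv:math/0703374.

\bibitem{KM13} J. Kali\v{s}nik, J. Mr\v{c}un,
A Cartier-Gabriel-Kostant structure theorem for Hopf algebroids. arXiv:1012.6010.

\bibitem{Kap} I. Kaplansky, Projective modules. Ann. of Math. 68 (1958), 372--377.

\bibitem{MoMr} I. Moerdijk, J. Mr\v{c}un,
Introduction to Foliations and Lie Groupoids. Cambridge University Press, 2003.

\bibitem{Mov} M. Movshev,
Twisting in group algebras of finite groups. Funct. Anal. Appl. 27 (1993), 240--244.

\bibitem{Mrc99} J. Mr\v{c}un,
Functoriality of the bimodule associated to a Hilsum-Skandalis map.
K-Theory 18 (1999), 235--253.

\bibitem{Mrc01} J. Mr\v{c}un,
The Hopf algebroids of functions on \'{e}tale groupoids and their principal Morita
equivalence. J. Pure Appl. Algebra 160 (2001), 249--262.

\bibitem{Mrc02} J. Mr\v{c}un,
On spectral representation of coalgebras and Hopf algebroids. arXiv:math/0208199.

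\bibitem{Mrc07} J. Mr\v{c}un,
On duality between \'{e}tale groupoids and Hopf algebroids.
J. Pure Appl. Algebra 210 (2007), 267--282.

\bibitem{Swe} M. E. Sweedler, Hopf Algebras. Benjamin, 1969.

\end{thebibliography}

\end{document}
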